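\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{s}[theorem]{}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{The epsilon function of an ideal in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every ideal $I$ in every two-dimensional Noetherian local ring $(R,\m,k)$, the length of $H^0_{\m}(R/I^n)$ is a polynomial in $n$ with rational coefficients plus a bounded function. In particular, the $\varepsilon$-multiplicity is rational. The bounded function is eventually periodic if $k$ has characteristic zero or is algebraic over a finite field, and for every other field $k$ it can fail to be so. Rationality does not extend to dimension three: over any field there is a homogeneous ideal in three variables with irrational $\varepsilon$-multiplicity.
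\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to determine the asymptotic shape of the $\varepsilon$-function of an ideal in a two-dimensional Noetherian local ring, with no further assumption on the ring or the ideal. We also show by examples that the result is optimal.

Let $(R,\m,k)$ be a Noetherian local ring of dimension $d$, let $I$ be an ideal, and write $\lambda$ for length. The $\varepsilon$-function and the $\varepsilon$-multiplicity of $I$ are
$$\varepsilon_I(n)=\lambda\big(H^0_\m(R/I^n)\big),\qquad \varepsilon(I)=\limsup_{n\to\infty}\frac{\varepsilon_I(n)}{n^d/d!}.$$
B. Ulrich and J. Validashti \cite{UV} used this invariant to detect integral dependence. S. D. Cutkosky proved that the upper limit is a limit, first for analytically unramified rings \cite{C14} and recently for all Noetherian local rings \cite{C26}. The latter paper also gives an associativity formula. The limit is rational when the saturated powers of $I$ form a Noetherian algebra \cite{HPV}, but it can be irrational in a polynomial ring in four variables \cite{CHST}.

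The saturated powers need not form a Noetherian algebra even in dimension two. Nevertheless, S. Das, S. Dubey, S. Roy and J. K. Verma \cite[Theorem 6.10]{DDRV} proved that $\varepsilon(I)$ is rational when $I$ is a homogeneous ideal in a two-dimensional standard graded domain over an algebraically closed field. More precisely, they obtained $\varepsilon_I(n)=a_0n^2+a_1(n)n+a_2(n)$ with $a_1$ periodic and $a_2$ bounded. They also showed that $a_2$ is eventually periodic in characteristic zero \cite[Corollary 6.13]{DDRV}.

In Section \ref{dim2} we remove all of these hypotheses and sharpen the conclusion. For \emph{any} ideal in \emph{any} two-dimensional Noetherian local ring, Theorem \ref{main} gives
$$\varepsilon_I(n)=a_0n^2+a_1n+a_2(n),\qquad a_0,a_1\in\mathbb{Q},\quad a_2 \text{ bounded}.$$
Thus the linear coefficient is a constant. The ring may be non-reduced, non-excellent or of mixed characteristic, and the theorem holds for modules as well. We express $a_0$ by intersection numbers and deduce that, in a fixed ring, all $\varepsilon$-multiplicities have a common denominator (Corollary \ref{denom}). We prove that $a_2$ is eventually periodic if $k$ has characteristic zero or is algebraic over a finite field. Example \ref{nonperiodic} shows that no other field has this property.

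The model for this statement is the solution of the Riemann--Roch problem on normal surfaces by O. Zariski \cite{Z} and by Cutkosky and V. Srinivas \cite{CS}, who also treat exceptional divisors over normal surface singularities. We use Zariski decomposition, and we borrow from \cite{CS} the idea of deducing periodicity from a theorem on algebraic groups. For normal varieties, the link between $\varepsilon$-multiplicities and local volumes appears in M. Fulger's work \cite{F}. Such methods, together with \cite{C26}, bear on the leading coefficient. The difficulty here lies in the lower terms, because passing to the reduction or the normalization of $R$ changes $\varepsilon_I(n)$ by an amount of order at least $n$ in general. We therefore work on a non-reduced thickening of a resolution, and we control the gluing along the conductor by a degeneration of lattices (Lemma \ref{lattice}).

In Section \ref{dim3} we show that over every field, rationality fails in three variables. In characteristic different from $3$, we find
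$$\varepsilon\big((x^3-y^3,\;y^3-z^3)\cdot(x^2y+y^2z+z^2x,\;xy^2+yz^2+zx^2)\big)=3\sqrt3 .$$
The source of irrationality is the round nef cone of an abelian surface, as in \cite{C86}. Irrational values for very general complex points of the plane can also be deduced from Nagata's conjecture, a proof of which was recently announced \cite{OAI}. Our examples are independent of it and are defined over the prime field.

\section{Notations and preliminaries}

\begin{s}\label{conv}\emph{Epsilon functions}.
For a finitely generated $R$-module $M$, put $\varepsilon_{I,M}(n)=\lambda(H^0_\m(M/I^nM))$. This function is unchanged by a flat local extension $R\to R'$ with $\m R'$ maximal. So we may complete $R$ and, if $k$ is finite, replace $k$ by its algebraic closure. The graded case reduces to the local one by localizing at the homogeneous maximal ideal. We write $h^i$ for the length of $H^i$, and $\chi=h^0-h^1$.

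For integer-valued functions, $\phi\sim\psi$ means that $\phi-\psi$ is eventually a polynomial of degree at most one. Suppose that $\dim R\le2$ and that $\bigoplus L_n$ is a finitely generated graded module over the Rees algebra $\mathcal R(I)$. Then
\begin{equation}\label{hilb}
\lambda\big(H^0_\m(L_n)\big)\sim0 .
\end{equation}
Indeed, $\bigoplus H^0_\m(L_n)$ is finitely generated and killed by a power of $\m$, and $I$ has analytic spread at most two.
\end{s}

\begin{s}\label{res}\emph{Resolutions}.
Let $R$ be complete, and let $P$ be a prime with $\dim R/P=2$ and $I\not\subseteq P$. By \cite{L78} there is a projective birational morphism $Y_P\to\Spec R/P$ with $Y_P$ regular and $\m I\cO_{Y_P}$ invertible. It is finite over the punctured spectrum. Write $I\cO_{Y_P}=\cO(-D_P)$. The components $E_i$ of the closed fibre have a negative definite intersection matrix, with degrees taken over $k$ \cite[\S14]{L69}. Hence there is a unique $\mathbb Q$-linear combination $N_P$ of the $E_i$ with
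$$N_P\cdot E_i=D_P\cdot E_i\quad\text{for all }i.$$
These numbers are at most $0$, since $\cO(-D_P)$ is globally generated. Therefore $N_P$ is effective.
\end{s}

\begin{s}\label{groups}\emph{Algebraic groups}. We use two known facts.
\begin{enumerate}
\item[$(i)$] Let $T$ be a projective curve over a field, possibly non-reduced. Let $\Delta\subset T$ be a finite subscheme such that $H^0(\cO_T)\to H^0(\cO_\Delta)$ is injective. The line bundles of degree zero on every component of $T$, equipped with a trivialization on $\Delta$, are parametrized by a commutative group scheme of finite type that carries a universal family \cite[\S\S8.1, 8.3, 9.2]{BLR}.
\item[$(ii)$] Let $\xi$ be a rational point of a commutative algebraic group in characteristic zero, and let $\Xi$ be a closed subset. Then $\{m\geq0:\xi^m\in\Xi\}$ differs by a finite set from a finite union of arithmetic progressions. This is \cite[Theorem 7]{CS}, applied to the components of the closure of $\xi^{\mathbb Z}$.
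\end{enumerate}
\end{s}

\begin{lemma}\label{lattice}
Let $W=W^0\oplus\dots\oplus W^s$ be a finitely generated $R$-module and $t\in R$ a nonzerodivisor on $W$. Let $\tau$ act on $W^j$ as $t^j$. For every $R[1/t]$-submodule $\Lambda\subseteq W[1/t]$ there is a submodule $W_\Lambda\subseteq W$ such that, for each $a\ge0$,
$$(W\cap\tau^m\Lambda)+t^aW=W_\Lambda+t^aW\qquad\text{for all }m\gg0 .$$
\end{lemma}

\begin{proof}
Let $\Lambda_j$ consist of the elements of $\Lambda$ whose components of index less than $j$ vanish. Let $\Lambda^j$ be its projection to $W^j[1/t]$, and put $W_\Lambda=\bigoplus_j(W^j\cap\Lambda^j)$. By finite generation there is $b$ such that each $w\in W^j\cap\Lambda^j$ is the $j$-th component of some $v\in\Lambda_j\cap t^{-b}W$. For $m\ge a+b$, the element $y(w)=t^{-jm}\tau^mv$ lies in $W\cap\tau^m\Lambda$ and is congruent to $w$ modulo $t^aW$. This gives one inclusion.

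Conversely, let $0\neq x\in W\cap\tau^m\Lambda$ have first nonzero component $w$, of index $j$. Then $w\in W^j\cap\Lambda^j$. The element $x-y(w)$ lies in $W\cap\tau^m\Lambda$, and its components of index at most $j$ vanish. Descending induction on $j$ gives $x\in W_\Lambda+t^aW$.
\end{proof}

\section{Epsilon function in dimension two}\label{dim2}

\begin{s}\label{setup}{\bf Setup}.
Let $R$ be complete of dimension two with infinite residue field. Let $M$ be a faithful finitely generated module such that every associated prime $P$ of $M$ satisfies $\dim R/P=2$ and $I\not\subseteq P$. These primes are then also the associated primes of $R$. Let $K$ be the total quotient ring of $R$, and put $V=M\otimes K$. Let $Y$ be the disjoint union of the $Y_P$, with exceptional curves $E_i$ and divisors $D=\sum D_P$ and $N=\sum N_P$.
\end{s}

\begin{lemma}[With hypotheses as in Setup \ref{setup}]\label{model}
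There is a projective $R$-scheme $X$ with $X_{\rm red}=Y$, without embedded points and with total quotient ring $K$, such that:
\begin{enumerate}
\item[$(a)$] $I\cO_X$ is invertible, and each $E_i$ is the restriction of an effective Cartier divisor $E_i'$ on $X$;
\item[$(b)$] the sheaf $M\cO_X$ is contained in a coherent Cohen--Macaulay subsheaf $\cF$ of the sheaf $\mathcal V$ of rational sections defined by $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Embed $Y$ in $\mathbb P^e_R$. Lifting homogeneous coordinates, extend $\Spec K_{\rm red}\to\mathbb P^e_R$ to an $R$-morphism $\Spec K\to\mathbb P^e_R$. Its scheme-theoretic image $X$ has the properties in the first sentence. These properties are preserved by blowing up an ideal sheaf whose image in $\cO_Y$ is invertible, because the reduction of the blowup is the blowup of $Y$ along that image. Blowing up $I\cO_X$ and the ideal sheaves of the curves $E_i$ gives $(a)$.

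The sheaf $M\cO_X\subseteq\mathcal V$ has no embedded points. So it is Cohen--Macaulay on an open subset $\iota\colon X^0\to X$ whose complement is a finite set of closed points. These points have codimension two. Hence $\cF=\iota_*\iota^*(M\cO_X)$ is coherent \cite[IV, 5.11.1]{EGA}, and it has depth two at every closed point.
\end{proof}

Let $Z$ be the closed fibre of $X$, and write $I\cO_X=\cO_X(-D)$. We regard a combination of the $E_i$ as the same combination of the $E_i'$, and call it a \emph{vertical} divisor. By negative definiteness we can fix an effective vertical divisor $A$ with support $Z$ such that $A\cdot E_i<0$ for all $i$. A line bundle on $X$ is \emph{numerically trivial} if it has degree zero on every $E_i$. For a coherent sheaf on $X$, the module $H^1$ has finite length and $H^2$ vanishes.

\begin{lemma}[With hypotheses as in Setup \ref{setup}]\label{vanish}
Let $\cH\subseteq\mathcal V$ be coherent. There are integers $j_0$ and $b$ such that, for every numerically trivial $\cL$ and every $j\ge j_0$:
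\begin{enumerate}
\item[$(a)$] $H^1(X,\cH(-jA)\otimes\cL)=0$ and $h^1(X,\cH\otimes\cL)\le b$;
\item[$(b)$] if $\cH$ is Cohen--Macaulay, then $H^0(X,\cH(jA)\otimes\cL)=H^0(X\setminus Z,\cH\otimes\cL)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Filter $\cH|_A$ by subsheaves whose quotients have finite length or are torsion-free of rank one on some $E_i$. If $\cH$ is Cohen--Macaulay, then $\cH|_A$ has no embedded points, and only the second type is needed. Riemann--Roch on the integral curves $E_i$ now gives the following, uniformly in $\cL$. The number $h^1(A,\cH(-jA)\otimes\cL|_A)$ is bounded for each $j$ and vanishes for $j\gg0$. In case $(b)$, we also have $H^0(A,\cH(jA)\otimes\cL|_A)=0$ for $j\gg0$.

The theorem on formal functions gives the vanishing in $(a)$. The bound follows by filtering $\cH/\cH(-j_0A)$. In case $(b)$, the increasing chain $H^0(X,\cH(jA)\otimes\cL)$ is constant from a uniform index on, and its union is $H^0(X\setminus Z,\cH\otimes\cL)$.
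\end{proof}

\begin{s}\label{glue}{\bf Gluing along the conductor}.
By Lemma \ref{vanish}, $M'=H^0(X\setminus Z,\cF)$ is a finitely generated module with $M\subseteq M'\subseteq V$. Choose a nonzerodivisor $c\in\m$ with $cM'\subseteq M$. Let $\Sigma$ be the finite set of height one primes containing $c$, and choose $t\in\m$ outside these primes. Put
$$\Gamma_n=\{x\in V: x/1\in I^nM_\p\text{ for all $\p$ of height one}\},$$
and define $\Gamma'_n$ in the same way using $M'$. Since $X$ is finite over the punctured spectrum, $\Gamma_n'=H^0(X\setminus Z,\cF(-nD))$.

Let $C$ be the scheme-theoretic closure of $\{c=0\}\setminus Z$ in $X$. It is finite over $R$, so $C=\Spec B_0$ is semilocal, and $C\setminus Z=\Spec B_0[1/t]$ is Artinian. As $k$ is infinite, some $f\in I$ generates $I\cO_X$ at all closed points of $C$. Every component of $X$ meets $C$, so $f$ is a unit of $K$.

For $\p\in\Sigma$ we have $I^nM'_\p=f^nM'_\p$. The modules $f^{-n}I^nM_\p\subseteq M'_\p$ increase with $n$, so they stabilize to some $M''_\p\supseteq M_\p$. Put
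$$\Omega=\bigoplus_{\p\in\Sigma}M'_\p/cM'_\p=H^0(C\setminus Z,\cF|_C),\qquad \Omega_0=\bigoplus_{\p\in\Sigma}M''_\p/cM'_\p ,$$
and define $\rho_n\colon\Gamma'_n\to\Omega$ by $\rho_n(x)=x/f^n$. Since $M_\p=M'_\p$ for $\p\notin\Sigma$, we get
\begin{equation}\label{gamma}
\Gamma_n=\rho_n^{-1}(\Omega_0)\qquad\text{for }n\gg0 .
\end{equation}
Note that $\Omega_0$ is an $R[1/t]$-submodule of $\Omega$, but in general not a $B_0$-submodule.

Let $\cF^\circ\subseteq\cF$ consist of the sections whose restriction to $C\setminus Z$ is zero, and put $W_0=H^0(\cF/\cF^\circ)$. This is a finitely generated $B_0$-submodule of $\Omega$ with $W_0[1/t]=\Omega$. Choose equations of the $E_i'$ in a neighbourhood of $C$. Taking products, we obtain for each effective vertical divisor $G$ an equation $\gamma(G)$. Its image in $B_0$ is a unit of $B_0[1/t]$.

Choose $q>0$ with $qN$ integral, and put $g=\gamma(qN)$. The residue field of each local factor of $B_0[1/t]$ is the fraction field of a one-dimensional complete local quotient of $B_0$. It carries the discrete valuation $v$ of the normalization of that quotient. After replacing $q$ by a multiple, all the ratios $v(g)/v(t)$ are nonnegative integers. Let $\tau\in B_0[1/t]$ equal $t^{v(g)/v(t)}$ on each factor, and write $g=u\tau$.

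The elements $u$, $u^{-1}$ and the idempotents of $B_0[1/t]$ are integral over $B_0$, because they are so modulo nilpotents. They generate a finite $B_0$-algebra $B$. Put $W=BW_0\subseteq\Omega$. Then $W/W_0$ has finite length, $u$ is an automorphism of $W$, and Lemma \ref{lattice} applies to $W$ and $\tau$. Consequently, for each $R[1/t]$-submodule $\Lambda\subseteq\Omega$ and each $a$,
\begin{equation}\label{degen}
(W\cap g^m\Lambda)+t^aW=u^mW_\Lambda+t^aW\qquad\text{for }m\gg0 .
\end{equation}

For an effective vertical divisor $G$, set
\begin{align*}
S_n(G)&=H^0(X,\cF(-nD+G)),& \overline W(G)&=(\gamma(G)^{-1}W+\Omega_0)/\Omega_0 .
\end{align*}
The map $\rho_n$ induces $\overline\rho_n\colon S_n(G)\to\overline W(G)$. Its cokernel has finite length, because $\gamma(G)^{-1}W_0/\rho_n(S_n(G))$ embeds in $H^1(X,\cF^\circ(-nD+G))$. Define
\begin{align*}
\chi_n(G)&=\chi\big(\cF(-nD+G)/\cF(-nD)\big),\\
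\omega(G)&=\lambda\big(\overline W(G)/\overline W(0)\big),\\
\delta_n(G)&=h^1(X,\cF(-nD+G))+\lambda\big(\overline W(G)/\overline\rho_n(S_n(G))\big).
\end{align*}

Finally, the line bundle $\cN=\cO_X(qN-qD)$ is numerically trivial. Apply Lemma \ref{vanish}$(b)$ to the sheaves $\cF(-rD+\lfloor rN\rfloor)$ for $0\le r<q$. It yields $j_0\ge0$ such that the divisors $G_n=\lfloor nN\rfloor+j_0A$ satisfy
\begin{equation}\label{capture}
S_n(G_n)=\Gamma_n'\qquad\text{for all }n\ge0 .
\end{equation}
\end{s}

\begin{lemma}[With hypotheses as in Setup \ref{setup}]\label{three}
We have $\varepsilon_{I,M}(n)\sim\chi_n(G_n)-\omega(G_n)+\delta_n(G_n)$.
\end{lemma}

\begin{proof}
We have $H^0_\m(M/I^nM)=(\Gamma_n\cap M)/I^nM$. The modules $\Gamma_n/(\Gamma_n\cap M)$ form a decreasing chain in the finite length module $\Gamma_0/M$. So $\varepsilon_{I,M}(n)\sim\lambda(\Gamma_n/I^nM)$.

The modules $\bigoplus_nH^i(X,\cF(-nD))$ are finitely generated over $\mathcal R(I)$ by \cite[III, 3.3.2]{EGA}. Put $\Phi_n=S_n(0)\cap\Gamma_n$, so that $\Phi_n/I^nM=H^0_\m(S_n(0)/I^nM)$. Then \eqref{hilb} gives
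$$\varepsilon_{I,M}(n)\sim\lambda(\Gamma_n/\Phi_n)\qquad\text{and}\qquad h^1(X,\cF(-nD))\sim0 .$$
Multiplication by $f$ shows that $\rho_n(S_n(0))$ increases with $n$. Hence $\delta_n(0)\sim0$.

Let $n\gg0$. By \eqref{gamma} and \eqref{capture}, the kernels of $\overline\rho_n$ on $S_n(G_n)$ and on $S_n(0)$ are $\Gamma_n$ and $\Phi_n$. Therefore
$$\lambda(\Gamma_n/\Phi_n)=\lambda\big(S_n(G_n)/S_n(0)\big)-\lambda\big(\overline\rho_nS_n(G_n)/\overline\rho_nS_n(0)\big).$$
By the long exact cohomology sequence, the first term on the right is
$$\chi_n(G_n)+h^1(X,\cF(-nD+G_n))-h^1(X,\cF(-nD)).$$
The second length is $\omega(G_n)$, minus the colength of $\overline\rho_nS_n(G_n)$ in $\overline W(G_n)$, plus the colength of $\overline\rho_nS_n(0)$ in $\overline W(0)$. Altogether,
$$\lambda(\Gamma_n/\Phi_n)=\chi_n(G_n)-\omega(G_n)+\delta_n(G_n)-\delta_n(0).\qedhere$$
\end{proof}

We treat the three terms in turn.

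\begin{lemma}[With hypotheses as in Setup \ref{setup}]\label{chi}
There is $\alpha\in\mathbb Q$ such that
$$\chi_n(G_n)+\frac{n^2}{2}\sum_P\lambda_{R_P}(M_P)N_P^2-\alpha n$$
is periodic in $n$.
\end{lemma}

\begin{proof}
Let $\langle\ ,\ \rangle$ be the intersection form, multiplied by $\lambda_{R_P}(M_P)$ on $Y_P$. Let $E_i\subset Y_P$. The equation of $E_i'$ reduces to a uniformizer at the generic point of $E_i$. By the associativity formula for multiplicities, $\cF|_{E_i'}$ has length $\lambda_{R_P}(M_P)$ at that point. Riemann--Roch for curves gives
$$\chi_n(G+E_i)-\chi_n(G)=\chi(\cF|_{E'_i})+\langle -nD+G+E_i,E_i\rangle .$$
Let $\kappa$ be the linear form with $\kappa(E_i)=\chi(\cF|_{E_i'})+\frac12\langle E_i,E_i\rangle$. Induction on $G$ and the equality $\langle D,G\rangle=\langle N,G\rangle$ yield
$$\chi_n(G)=\tfrac12\langle G-nN,G-nN\rangle-\tfrac12n^2\langle N,N\rangle+\kappa(G).$$
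Since $G_n-nN$ is periodic, we can take $\alpha=\kappa(N)$.
\end{proof}

\begin{lemma}[With hypotheses as in Setup \ref{setup}]\label{omega}
There is $\beta\in\mathbb Q$ such that $\omega(G_n)-\beta n$ is eventually periodic.
\end{lemma}

\begin{proof}
Write $n=qm+r$ with $0\le r<q$, and put $\Lambda=\gamma(G_r)\Omega_0$. Multiplication by $\gamma(G_n)=g^m\gamma(G_r)$ shows that
$$\omega(G_n)-\omega(G_{n-q})=\lambda\big(W/(gW+(W\cap g^m\Lambda))\big).$$
Choose $a$ with $t^aW\subseteq gW$. By \eqref{degen}, for $m\gg0$ the right side equals $\lambda(W/(gW+u^mW_\Lambda))$. This does not depend on $m$, since $u$ is an automorphism of $W$ preserving $gW$. So $\omega(G_n)$ is eventually linear on each residue class modulo $q$. It is also nondecreasing in $n$, because $N$ is effective. Hence the $q$ slopes coincide.
\end{proof}

\begin{lemma}[With hypotheses as in Setup \ref{setup}]\label{delta}
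The function $\delta_n(G_n)$ is bounded. It is eventually periodic if $k$ has characteristic zero or is algebraic over a finite field.
\end{lemma}

\begin{proof}
Fix $r$, and keep the notation $n=qm+r$ and $\Lambda=\gamma(G_r)\Omega_0$. Put $\cE=\cF(-rD+G_r)$ and $\cE^\circ=\cF^\circ(-rD+G_r)$, so that $\cF(-nD+G_n)=\cE\otimes\cN^m$. The element $f^q/g$ gives a trivialization $\vartheta$ of $\cN|_C$, and $f^r/\gamma(G_r)$ identifies $H^0(\cE/\cE^\circ)$ with $W_0$. The map
$$\sigma_m=\gamma(G_n)\rho_n\colon H^0(X,\cE\otimes\cN^m)\longrightarrow W_0$$
is restriction to $C$ followed by the trivialization $\vartheta^m$. Multiplying by $\gamma(G_n)$, we find
$$\delta_n(G_n)=h^1(X,\cE\otimes\cN^m)+\lambda\big(W/(\operatorname{im}\sigma_m+(W\cap g^m\Lambda))\big).$$

By Lemma \ref{vanish}$(a)$ there is $T=jA$ with $j>0$ such that $\cE(-T)\otimes\cN^m$ and $\cE^\circ(-T)\otimes\cN^m$ have vanishing $H^1$ for all $m$. Restriction of $\cE\otimes\cN^m$ to $T$ is then surjective on $H^0$ and bijective on $H^1$. Moreover, $\sigma_m$ maps $H^0(X,\cE(-T)\otimes\cN^m)$ onto $\gamma(T)W_0$. Thus the second summand is at most $\lambda(W/\gamma(T)W_0)$. The first is bounded by Lemma \ref{vanish}$(a)$. This proves boundedness.

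Choose $a$ with $t^aW\subseteq\gamma(T)W_0$. Consider triples $\eta=(\cL,\theta,v)$, where $\cL$ is a line bundle on $T$, $\theta$ is a trivialization of $\cL$ on $T\cap C$, and $v\in(B/t^aB)^*$. Their isomorphism classes form a group. Define
$$\delta(\eta)=h^1(T,\cE\otimes\cL)+\lambda\coker\big(H^0(T,\cE\otimes\cL)\oplus W_\Lambda\longrightarrow W/\gamma(T)W_0\big).$$
Here the map is restriction followed by $\theta$ on the first summand, and multiplication by $v$ on the second. By \eqref{degen} and the preceding paragraph,
$$\delta_n(G_n)=\delta(\xi^m)\quad\text{for }m\gg0,\qquad\text{where }\xi=(\cN|_T,\vartheta,u).$$

Suppose that $k$ is algebraic over $\mathbb F_p$. The curve $T_{\rm red}$ and the bundle $\cN|_{T_{\rm red}}$ descend to a finite field, over which $\Pic^0$ has finitely many points. The kernel of $\Pic T\to\Pic T_{\rm red}$ is killed by a power of $p$, since it is filtered by quotients of $H^1$ of coherent sheaves on $T$. The units of an Artinian ring whose residue fields are algebraic over $\mathbb F_p$ have finite order. Hence $\xi$ has finite order, and $\delta(\xi^m)$ is periodic.

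Suppose that $k$ has characteristic zero. Then $R$ has a coefficient field, $T$ is a projective curve over $k$, and lengths are dimensions over $k$. Enlarge $T\cap C$ to a finite subscheme $\Delta$ as in \ref{groups}$(i)$, and extend $\vartheta$ to $\Delta$. Let $\mathbb G$ be the product of the group in \ref{groups}$(i)$ with the algebraic group of units of $B/t^aB$. Then $\xi$ defines a point of $\mathbb G(k)$.

Every integral closed subscheme of $\mathbb G$ has a dense open subset on which the cohomology of the universal family twisted by $\cE$ is locally free and commutes with base change, and on which the displayed map has constant rank. So $\delta$ is a constructible function on $\mathbb G$. By \ref{groups}$(ii)$, $\delta(\xi^m)$ is eventually periodic.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $(R,\m,k)$ be a Noetherian local ring, $I$ an ideal, and $M$ a finitely generated module with $\dim M\le2$.
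\begin{enumerate}
\item[$(a)$] There are $a_0,a_1\in\mathbb Q$ and a bounded function $a_2\colon\mathbb N\to\mathbb Q$ such that
$$\lambda\big(H^0_\m(M/I^nM)\big)=a_0n^2+a_1n+a_2(n).$$
\item[$(b)$] If $k$ has characteristic zero or is algebraic over a finite field, then $a_2$ is eventually periodic.
\item[$(c)$] If $R$ is complete and $k$ is infinite, as can be arranged by \ref{conv}, then
$$2a_0=-\sum_P\lambda_{R_P}(M_P)\,N_P^2 .$$
The sum runs over the primes $P\in\operatorname{Supp}M$ with $\dim R/P=2$ and $I\not\subseteq P$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \ref{conv} we may assume that $R$ is complete and $k$ is infinite. This preserves the hypothesis of $(b)$. For $e\ge0$ and $n\geq e$, the sequence
$$0\to H^0_\m(I^eM/I^nM)\to H^0_\m(M/I^nM)\to H^0_\m(M/I^eM)$$
is exact, and the image of the last map decreases with $n$. So $\varepsilon_{I,M}(n)-\varepsilon_{I,I^eM}(n-e)$ is eventually constant, and we may replace $M$ by $I^eM$. For $e\gg0$, the Artin--Rees lemma gives $I^eM\cap H^0_I(M)=0$. We may therefore assume that no associated prime of $M$ contains $I$.

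Let $M_1$ be the largest submodule of $M$ of dimension at most one. Then $M_1/IM_1$ has finite length, and so
$$\varepsilon_{I,M}(n)=\lambda\big(M_1/(M_1\cap I^nM)\big)+\varepsilon_{I,M/M_1}(n).$$
The first summand is the Hilbert--Samuel function of an $I$-stable filtration of $M_1$. Hence $\varepsilon_{I,M}\sim\varepsilon_{I,M/M_1}$. If $M=M_1$ we are done. Otherwise replace $M$ by $M/M_1$, and $R$ by its quotient by the annihilator of this module.

None of these steps changes the sum in $(c)$, and we are now in Setup \ref{setup}. The theorem follows from Lemmas \ref{three}, \ref{chi}, \ref{omega} and \ref{delta}.
\end{proof}

The $\varepsilon$-multiplicities in varying two-dimensional rings are dense in $\mathbb R_{\ge0}$ by \cite[Example 6.18]{DDRV}. In a fixed ring they are discrete.

\begin{corollary}\label{denom}
For every two-dimensional Noetherian local ring $R$ there is an integer $d_R>0$ such that $d_R\,\varepsilon(I)\in\mathbb Z$ for all ideals $I$.
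\end{corollary}

\begin{proof}
Assume that $R$ is complete and $k$ is infinite. For each prime $P$ with $\dim R/P=2$, fix a resolution $Y_P^0$ on which $\m$ becomes invertible. Let $d_P$ be the absolute value of the determinant of its intersection matrix.

Given $I\not\subseteq P$, choose $Y_P$ with a morphism $\mu\colon Y_P\to Y^0_P$. Let $N^0$ be the vertical $\mathbb Q$-divisor on $Y_P^0$ that has the same intersection numbers with the exceptional curves as $\mu_*D_P$. Then $d_PN^0$ is integral by Cramer's rule, and $N_P=D_P+\mu^*(N^0-\mu_*D_P)$. So $d_PN_P$ is integral, and $d_PN_P^2=d_PN_P\cdot D_P\in\mathbb Z$. Take $d_R=\prod d_P$.
\end{proof}

The possible failure of periodicity in positive characteristic was noted in \cite[Remark 6.15]{DDRV}, with reference to an example in \cite{CS}. The following elementary example covers every field excluded in Theorem \ref{main}$(b)$.

\begin{example}\label{nonperiodic}
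Let $k$ have characteristic $p>0$ and contain an element $\theta$ transcendental over $\mathbb F_p$. Put $S=k[x,y]$, $c=xy(x-y)$ and
$$R=\{F\in S: F(t,0)=F(0,t)=F(t,t)\}.$$
The graded ring $R$ contains $cS$ and $x^2-xy+y^2$, so $S$ is finite over $R$. The ring $R/cS$ has dimension $1$ in each degree, except that it is zero in degree one. Let $h=\theta x+(1-\theta)y$. Let $\ell$ be the quadratic form with values $\theta^{-1},(1-\theta)^{-1},1$ at $(1,0),(0,1),(1,1)$, and put $I=(\ell c,\ell h)R$. We claim that for $n\ge2$,
$$\varepsilon_I(n)=\frac{3n^2+n-2}{2}+\begin{cases}1&\text{if $n$ is a power of $p$},\\0&\text{otherwise}.\end{cases}$$

The ideal $\ell^nS\cap R$ is saturated. It agrees with $I^n$ after inverting $c$, and also after inverting $\ell h$. These two elements generate an $\m$-primary ideal, so $\ell^nS\cap R$ is the saturation of $I^n$. Write it as $\ell^nJ$. A form lies in $J$ exactly when its values at the three points are proportional to $(\theta^n,(1-\theta)^n,1)$. We must compute the length of $J/(c,h)^nR$.

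The module $J/cS$ is zero in degree $0$ and one-dimensional in each degree at least $2$. It is nonzero in degree one exactly when $\theta^n+(1-\theta)^n=1$, that is, when $n$ is a power of $p$. The image of $h^nR$ occupies degree $n$ and all degrees at least $n+2$. So $J/(cS+h^nR)$ has length $n$ if $n$ is a power of $p$, and $n-1$ otherwise.

Since $c,h$ is a regular sequence in $S$ and $cS\subseteq R$,
$$(cS+h^nR)/(c,h)^nR\cong S/\big((c,h)^nS+(c,h)^{n-1}R\big).$$
The ring $S/(c,h)S$ has length $3$. The image of $R$ in it has length $2$, as $h$ does not divide $x^2-xy+y^2$. Hence the displayed module has length $3\binom{n+1}2-2n$. Adding the two lengths proves the claim.
\end{example}

\section{Epsilon multiplicity in dimension three}\label{dim3}

In this section $R=k[x,y,z]$. Lengths are unchanged by extending $k$, so we compute over $\overline k$. We first record a volume formula of the kind used in \cite{CHST,DRT}.

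\begin{lemma}\label{integral}
Let $I\subset R$ be generated by forms of degree $b$ with finitely many common zeros in $\mathbb P^2$. Let $\pi\colon Y\to\mathbb P^2$ be a birational morphism from a smooth projective surface with $I\cO_Y=\cO_Y(-E)$, and let $H$ be the pullback of a line. Then
$$\varepsilon(I)=3\int_0^b\vol\big((b-s)H-E\big)\,ds .$$
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the ideal sheaf of $I$. The ideal $I^n$ vanishes in degrees below $bn$, and its regularity is at most $bn+O(1)$ by \cite{CHT}. So $\varepsilon_I(n)=\sum_{j<bn}h^0(\mathcal I^n(j))+O(n^2)$.

The integral closure $\pi_*\cO_Y(-nE)$ of $\mathcal I^n$ lies in $\mathcal I^{n-e}$ for a fixed $e$. Hence $\mathcal I^n$ has colength $O(n)$ in it, and we may replace $h^0(\mathcal I^n(j))$ by $h^0(Y,jH-nE)$. Finally, $h^0(Y,\lfloor tn\rfloor H-nE)/n^2$ tends to $\vol(tH-E)/2$. The formula follows by dominated convergence.
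\end{proof}

\begin{s}\label{hesse}{\bf Setup}.
Let $\operatorname{char}k\ne3$, and let $\zeta$ be a primitive cube root of unity. The nine lines $(x^3-y^3)(y^3-z^3)(z^3-x^3)=0$ form the dual Hesse arrangement. They meet in twelve triple points, which we divide into four triples. The first consists of the coordinate points. The others consist of the points $(1:\zeta^i:\zeta^j)$ with $i+j\equiv0$, $1$ and $2\pmod 3$, respectively. Each line contains one point of each triple.

Let $Y$ be the blowup of the twelve points, and let $T_1,\dots,T_4$ be the sums of the exceptional curves over the four triples. The strict transforms $L_1,\dots,L_9$ of the lines are disjoint $(-3)$-curves, and
$$L:=\textstyle\sum L_i\equiv 9H-3\sum T_j\equiv-3K_Y.$$
\end{s}

This surface is classically known to resolve a quotient of an abelian surface; see \cite{MP} for a study of its curves. That description explains the next lemma, which we prove directly.

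\begin{lemma}[With hypotheses as in Setup \ref{hesse}]\label{round}
Let $Q$ be an $\mathbb R$-divisor on $Y$ with $Q\cdot L_i=0$ for all $i$, $Q^2\ge0$ and $Q\cdot H>0$. Then $Q$ is nef.
\end{lemma}

\begin{proof}
Let $C$ be an irreducible curve other than the $L_i$. Put $b_i=C\cdot L_i\geq0$ and $C'=C+\frac13\sum b_iL_i$. Then $-K_Y\cdot C=\frac13\sum b_i$ is a nonnegative integer, and
$$C'^2=C^2+\tfrac13\textstyle\sum b_i^2\ge C^2-K_Y\cdot C=2p_a(C)-2-2K_Y\cdot C .$$
If $C'^2\ge0$, then $Q\cdot C=Q\cdot C'\ge0$ by the Hodge index theorem. Otherwise $C\cong\mathbb P^1$ and $C$ is disjoint from $L$. We show that this is impossible.

Let $\varphi=(x^3-y^3)/(y^3-z^3)$. The divisors of $\varphi$ and $1+\varphi$ on $Y$ are combinations of the $L_i$ and of three times the exceptional curves over the coordinate points. The curve $C$ is not exceptional, as it misses $L$. So $\varphi|_C$ and $1+\varphi|_C$ are nonzero cubes in the function field of $C$. The Fermat cubic has genus one, so $\varphi|_C$ is a constant $\gamma\ne0,-1$. But then $C$ is the strict transform of the smooth cubic $x^3-(1+\gamma)y^3+\gamma z^3=0$, which is not rational.
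\end{proof}

\begin{theorem}\label{irr}
Let $k$ be any field.
\begin{enumerate}
\item[$(a)$] If $\operatorname{char}k\ne3$, then $\varepsilon(I)=3\sqrt3$ for the ideal
$$I=(x^3-y^3,\;y^3-z^3)\cdot(x^2y+y^2z+z^2x,\;xy^2+yz^2+zx^2)\subset k[x,y,z].$$
\item[$(b)$] All homogeneous ideals of $k[x_1,\dots,x_d]$ have rational $\varepsilon$-multiplicity if and only if $d\le2$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(a)$ Each factor of $I$ is generated by two coprime cubics. The first pair vanishes on the triples numbered $2,3,4$, and the second pair on those numbered $1,3,4$. By B\'ezout's theorem, each pair cuts out its nine points as a reduced scheme. So $I\cO_Y=\cO_Y(-E)$ with $E=T_1+T_2+2T_3+2T_4$. Write $(6-s)H-E\equiv Q_s+\frac s3L$, where
$$Q_s=(6-4s)H-(1-s)(T_1+T_2)-(2-s)(T_3+T_4).$$
Then $Q_s\cdot L_i=0$ and $Q_s^2=4s^2-12s+6$. The smaller root of this polynomial is $s_0=(3-\sqrt3)/2$.

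For $0\le s\le s_0$, Lemma \ref{round} shows that $Q_s+\frac s3L$ is a Zariski decomposition, so its volume is $Q_s^2$. The volume is nonincreasing in $s$, and hence vanishes for $s\ge s_0$. By Lemma \ref{integral},
$$\varepsilon(I)=3\int_0^{s_0}(4s^2-12s+6)\,ds=3\sqrt3 .$$

$(b)$ The case $d\le2$ follows from Theorem \ref{main}. If $w$ is a new variable, then $\varepsilon_{(I,w)}(n)=\sum_{j\le n}\varepsilon_I(j)$, so $\varepsilon((I,w))=\varepsilon(I)$. It remains to find an example with $d=3$ and $k=\mathbb F_3$.

Let $\Theta$ be the elliptic curve $w^2=v^3-v$. The fourth roots of unity act on it by $(v,w)\mapsto(\zeta^2v,\zeta w)$. Let $S$ be the quotient of $\Theta\times\Theta$ by the diagonal action. It is a normal $\mathbb Q$-factorial surface over $k$. Its function field is generated by $\alpha=v_2/v_1$, $\beta=w_2/w_1$ and $v_1^2=(\beta^2-\alpha)/(\beta^2-\alpha^3)$. So $S$ is rational over $k$. Choose a smooth projective surface $Y$ with birational morphisms to $\mathbb P^2$ and $\mu\colon Y\to S$, and put $\overline H=\mu_*H$.

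Let $Q$ be a very ample divisor on $S$. Write $\mu^*Q\equiv bH-E$ with $E$ exceptional over $\mathbb P^2$. The sections of $\mu^*Q$ are forms of degree $b$, and they generate an ideal $I$ with $I\cO_Y=\cO_Y(-E)$. Since $H$ is nef, $\mu^*\overline H-H$ is effective and $\mu$-exceptional. Hence $\vol(\mu^*Q-sH)=\vol(Q-s\overline H)$ for $s\geq 0$.

Big classes on $S$ are ample, since this is true on $\Theta\times\Theta$. So the last volume equals $(Q-s\overline H)^2$ up to the smaller root of this quadratic, and is zero afterwards. Put $e=Q\cdot\overline H$ and $\Delta(Q)=e^2-Q^2\,\overline H^2$. Lemma \ref{integral} gives
$$\varepsilon(I)=\frac{e^3-3e\,\Delta(Q)+2\Delta(Q)^{3/2}}{(\overline H^2)^2}.$$

The images in $S$ of $\Theta\times0$, $0\times\Theta$ and the diagonal are numerically independent and defined over $k$. So there are very ample divisors $Q_0,Q_1$ over $k$ such that $Q_0,Q_1,\overline H$ are independent. By the Hodge index theorem, $\Delta(Q_0+jQ_1)$ is a quadratic polynomial in $j$ without real roots. It is not the square of a polynomial, so its value at some $j\in\mathbb N$ is not a rational square. For $Q=Q_0+jQ_1$, the number $\varepsilon(I)$ is irrational.
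\end{proof}

\end{document}
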